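\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier Concentration on a Convex Body and Its Polar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues which measure how well a function can be concentrated on a symmetric convex body $K\subset\mathbb R^n$ when its Fourier transform is supported in a dilate of the polar body. For every bandwidth, each of the first $n(n+3)/2$ eigenvalues is maximized by ellipsoids and by no other body. The next eigenvalue is in general not maximized by ellipsoids. The first eigenvalue gives the optimal uncertainty principle for polar pairs. We also prove a comparison principle which carries weighted Fourier inequalities and smoothing estimates from the Euclidean norm to an arbitrary norm, with no increase in the constants.
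\end{abstract}

\section{Introduction}

The subject of this paper is an extremal problem for band-limited functions on convex bodies. Let $K$ be an origin-symmetric convex body in $\mathbb R^n$, $n\ge2$, let $K^\circ$ be its polar, and let $\tau>0$. We consider the inequality
\begin{equation}\label{conc}
\int_K|f(x)|^2\,dx\le\lambda\int_{\mathbb R^n}|f(x)|^2\,dx
\end{equation}
for functions $f$ whose Fourier transform vanishes outside $\tau K^\circ$. The best constant in \eqref{conc} is the largest of the eigenvalues
$$\lambda_1(K,\tau)\ge\lambda_2(K,\tau)\ge\dots>0$$
of the space-frequency limiting operator of Landau, Pollak and Slepian \cite{LP,Sl}. For the Euclidean unit ball $B$, these eigenvalues were analyzed in \cite{Sl} by separation of variables, a method which is not available for a general body.

The eigenvalues do not change when $K$ is replaced by a linear image. Their sum is $(\tau/2\pi)^n|K||K^\circ|$, which by the Blaschke--Santal\'o inequality is largest for ellipsoids. Hence
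\begin{equation}\label{trace}
\lambda_1(K,\tau)\le\frac{(\tau/2)^n}{\Gamma(n/2+1)^2}.
\end{equation}
In a series of papers \cite{dG1,dG2,dG3}, de Gosson has proposed polar duality as a geometric form of the uncertainty principle. He estimates the trade-off between concentration in $K$ and in $\tau K^\circ$ by combining the Blaschke--Santal\'o inequality with the inequality of Donoho and Stark \cite{DS}, which amounts to using \eqref{trace}. This bound is never attained, and for large $\tau$ it exceeds $1$. The Nazarov--Jaming inequality \cite{J} gives a bound below $1$ for all $\tau$, but its constants are not sharp. As far as we know, the optimal bound has not been determined for any $\tau$.

Here we determine it for all $n$ and $\tau$. More generally, we prove that
\begin{equation}\label{main}
\lambda_j(K,\tau)\le\lambda_j(B,\tau)\qquad\text{for }1\le j\le \frac{n(n+3)}2,
\end{equation}
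with equality only for ellipsoids (Theorem \ref{mainthm}). One might guess that \eqref{main} holds for all $j$, but in every dimension it fails for the very next index when $\tau$ is small (Theorem \ref{sharpthm}). In the limit $\tau\to0$, the case $j=1$ of \eqref{main} becomes the Blaschke--Santal\'o inequality, and the cases $2\le j\le n+1$ give an inequality conjectured by Ball \cite{Ball}. We understand that Ball's conjecture has recently been proved by B\"or\"oczky, Patsalos and Saroglou, and we claim no novelty for these two limiting cases.

Our starting point is to restrict $f$ to lines through the origin. This idea is due to Bianchi and Kelly \cite{BK}, who, building on work of Nazarov \cite{N}, applied it to the functional $|f(0)|^2$ to obtain a Fourier-analytic proof of the Blaschke--Santal\'o inequality. The passage from weighted spaces of entire functions of one variable back to the ball goes back to Holt and Vaaler \cite{HV}; see also \cite{C}. For $j=1$, inequality \eqref{main} comes from applying these ideas to a different functional. The higher eigenvalues and the cases of equality require us to follow the whole Taylor expansion of $f$ along the lines.

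We also assemble the restrictions to lines into an isometry (Theorem \ref{compthm}), which allows the indicator functions of $K$ and $\tau K^\circ$ to be replaced by general weights. As a consequence, the inequalities of Herbst \cite{He} and Simon \cite{Si} hold for every norm with their Euclidean constants.

Our results are confined to symmetric polar pairs. They do not address the harder problem of maximizing concentration over arbitrary pairs of sets of given measure. We also do not know whether ellipsoids maximize $\lambda_1+\dots+\lambda_N$ for every $N$.

The paper is arranged as follows. Section \ref{sec:notation} fixes notation and states the results. In Section \ref{sec:prelim} we solve an extremal problem in one variable and relate it to \eqref{conc}. Theorem \ref{mainthm} is proved in Section \ref{sec:proof}, and Theorem \ref{sharpthm} in Section \ref{sec:small}. The comparison principle and its consequences occupy Section \ref{sec:weights}.

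\section{Notation and statement of main results}\label{sec:notation}

Throughout, $n\ge2$, and a \emph{body} is a compact convex set $K=-K$ in $\mathbb R^n$ with nonempty interior. We write $|K|$ for its volume and $\|\cdot\|_K$ for the norm with unit ball $K$. The polar body is
$$K^\circ=\{\xi:\ |x\cdot\xi|\le1\text{ for all }x\in K\}.$$
The cone measure $\sigma_K$ on $\partial K$ is the even measure for which
\begin{equation}\label{polar}
\int_{\mathbb R^n}F\,dx=\int_{\partial K}\int_0^\infty F(t\theta)\,t^{n-1}\,dt\,d\sigma_K(\theta)
\end{equation}
for all measurable $F\ge0$. We denote the average of a function $\phi$ with respect to $\sigma_K$ by $\langle\phi\rangle_K$.

The Fourier transform is
$$\hat f(\xi)=(2\pi)^{-n/2}\int_{\mathbb R^n}e^{-ix\cdot\xi}f(x)\,dx,$$
and $m(D)$ is the Fourier multiplier with symbol $m(\xi)$. For a body $L$, we let $PW(L)$ be the space of $f\in L^2(\mathbb R^n)$ such that $\hat f$ vanishes outside $L$. Its elements are entire functions. The quadratic form $\int_K|f|^2$ defines a compact, positive definite operator on $PW(\tau K^\circ)$, and $\lambda_j(K,\tau)$ is its $j$th largest eigenvalue, counted with multiplicity.

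Let $\mathcal E_\tau$ be the space of entire functions $g$ of one variable, of exponential type at most $\tau$, for which
$$\|g\|^2=\int_{\mathbb R}|g(t)|^2|t|^{n-1}\,dt<\infty.$$
For $k\ge0$, let $\mathcal E_{\tau,k}$ be the subspace of functions which are $O(z^k)$ as $z\to0$. Define
\begin{equation}\label{defmu}
I(g)=\int_{-1}^1|g(t)|^2|t|^{n-1}\,dt,\qquad
\mu_k(\tau)=\sup_{0\ne g\in\mathcal E_{\tau,k}}\frac{I(g)}{\|g\|^2}.
\end{equation}

\begin{thm}\label{mainthm}
Let $K$ be a body and let $\tau>0$.
\begin{enumerate}[(i)]
\item If $k\ge0$ and $j>\binom{n+k-1}{n}$, then $\lambda_j(K,\tau)\le\mu_k(\tau)$. Equality can hold only if $K$ is an ellipsoid.
\item If $1\le j\le n(n+3)/2$, then $\lambda_j(K,\tau)\le\lambda_j(B,\tau)$, with equality if and only if $K$ is an ellipsoid. Moreover,
$$\lambda_j(B,\tau)=\begin{cases}\mu_0(\tau)&\text{for }j=1,\\ \mu_1(\tau)&\text{for }2\le j\le n+1,\\ \mu_2(\tau)&\text{for }n+2\le j\le n(n+3)/2.\end{cases}$$
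\item There is a constant $c>0$, depending only on $n$ and $\tau$, such that
$$\lambda_1(B,\tau)-\lambda_1(K,\tau)\ge c\,\inf_Q\,\big\langle(1-Q)^2\big\rangle_K,$$
where the infimum is over all real quadratic forms $Q$ on $\mathbb R^n$.
\end{enumerate}
\end{thm}

The range of $j$ in part (ii) cannot be extended.

\begin{thm}\label{sharpthm}
Let $J=n(n+3)/2+1$. There exist a body $K$ and a number $\tau_0>0$ such that $\lambda_J(K,\tau)>\lambda_J(B,\tau)$ for $0<\tau<\tau_0$.
\end{thm}

Our last theorem compares functions rather than eigenvalues. We regard $L^2(\mathbb R^n\times\partial K)$ as a space of functions on $\mathbb R^n$ with values in $L^2(\partial K,\sigma_K)$. For such a function $F$, we write $|F(x)|$ for the norm of its value at $x$, and $\hat F$ for its Fourier transform in $x$.

\begin{thm}\label{compthm}
For every body $K$ there is a linear isometry $W$ from $L^2(\mathbb R^n)$ into $L^2(\mathbb R^n\times\partial K)$ with the following properties.
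\begin{enumerate}[(i)]
\item For every bounded Borel function $m$ on $[0,\infty)$,
$$W\big(m(\|x\|_K)f\big)=m(|x|)\,Wf.$$
\item If $b:[0,\infty)\to[0,\infty]$ is nonincreasing, then
$$\int b(\|\xi\|_{K^\circ})|\hat f(\xi)|^2\,d\xi\le\int b(|\xi|)\,|\widehat{Wf}(\xi)|^2\,d\xi.$$
If $b$ is nondecreasing, the reverse inequality holds.
\end{enumerate}
\end{thm}

The optimal trade-off between concentration in $K$ and in $\tau K^\circ$ is deduced from Theorem \ref{mainthm} in Corollary \ref{tradeoff}. Applications of Theorem \ref{compthm} appear in Corollaries \ref{transfer} and \ref{smoothing}.

\section{Preliminary results}\label{sec:prelim}

We use two standard forms of the Paley--Wiener theorem. First, an entire function $g$ of exponential type at most $\tau$ which is square integrable on $\mathbb R$ has Fourier transform supported in $[-\tau,\tau]$; see \cite{Bo}. By the Cauchy--Schwarz inequality it then satisfies
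\begin{equation}\label{pw1}
|g(z)|^2\le\frac\tau\pi\,e^{2\tau|\Im z|}\int_{\mathbb R}|g(t)|^2\,dt.
\end{equation}
Second, if $G$ is entire on $\mathbb C^n$ and
\begin{equation}\label{pwn}
|G(\zeta)|\le C(1+|\zeta|)^ke^{\tau|\Im\zeta|}
\end{equation}
for some $C$ and $k$, then $\hat G$ is supported in $\tau B$; see \cite[Theorem 7.3.1]{Ho}.

\begin{lemma}\label{space}
The space $\mathcal E_\tau$ is a Hilbert space, on which point evaluations and Taylor coefficients are bounded linear functionals. The form $I$ defines a compact operator on each $\mathcal E_{\tau,k}$. In particular the supremum in \eqref{defmu} is attained, and $0<\mu_k(\tau)<1$.
\end{lemma}

\begin{proof}
Every $g\in\mathcal E_\tau$ is square integrable on $\mathbb R$. Put $\delta=\pi/(4\tau)$. By \eqref{pw1}, at most half of $\int_{\mathbb R}|g|^2$ comes from $[-\delta,\delta]$, and so
$$\int_{\mathbb R}|g|^2\,dt\le2\delta^{1-n}\|g\|^2.$$
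Together with \eqref{pw1}, this gives $|g(z)|\le C\|g\|e^{\tau|\Im z|}$, with $C$ depending only on $n$ and $\tau$. The boundedness of the functionals follows, and completeness follows from Fatou's lemma.

A sequence tending weakly to zero in $\mathcal E_\tau$ tends to zero pointwise and is uniformly bounded on $[-1,1]$. Hence $I$ tends to zero along it, which proves compactness. The space $\mathcal E_{\tau,k}$ is not zero, since it contains $z^k(z^{-1}\sin(\tau z/m))^m$ for large $m$. Finally, a nonzero entire function cannot vanish on an interval, so $0<I(g)<\|g\|^2$ for $g\ne0$.
\end{proof}

The next lemma describes the maximizers. The device of moving one zero at a time is classical in extremal problems for entire functions.

\begin{lemma}\label{onedim}
Let $k\ge0$.
\begin{enumerate}[(i)]
\item The maximizers in \eqref{defmu} are the nonzero multiples of a single function $\psi_k$, and $\mu_{k+1}(\tau)<\mu_k(\tau)$.
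\item After normalization,
\begin{equation}\label{psi}
\psi_k(z)=\sum_{m=0}^\infty(-1)^m\alpha_{k,m}z^{k+2m},
\end{equation}
where $\alpha_{k,0}=1$ and $\alpha_{k,m}>0$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that a maximizer $g$ vanishes at the origin to order exactly $k$. Suppose that it vanishes to higher order. Then $h(z)=(1+i/z)g(z)$ belongs to $\mathcal E_{\tau,k}$, and $|h(t)|^2=(1+t^{-2})|g(t)|^2$ for real $t\neq0$. Therefore
$$I(h)>2I(g),\qquad \|h\|^2-I(h)<2\big(\|g\|^2-I(g)\big).$$
It follows that $I(h)/\|h\|^2>I(g)/\|g\|^2$, a contradiction.

The maximizers, together with zero, form the top eigenspace of a compact self-adjoint operator. By the claim, the coefficient of $z^k$ is an injective functional on this space, so the space is one-dimensional. The claim also shows that no element of $\mathcal E_{\tau,k+1}$ attains $\mu_k(\tau)$. Since $\mu_{k+1}(\tau)$ is attained, it is smaller than $\mu_k(\tau)$. This proves (i).

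Normalize $\psi_k$ so that its coefficient of $z^k$ is $1$. The function $(-1)^k\psi_k(-z)$ is a maximizer with the same normalization, and so equals $\psi_k$. If $\psi_k$ had a nonreal zero $w$, then $\psi_k(z)(z-\bar w)/(z-w)$ would have the same modulus as $\psi_k$ on $\mathbb R$. It would be a maximizer not proportional to $\psi_k$, contrary to (i).

Thus $z^{-k}\psi_k(z)$ is an even entire function of exponential type whose zeros are real. Regarded as a function of $z^2$, it has order at most $1/2$, and Hadamard's theorem gives
$$\psi_k(z)=z^k\prod_i\left(1-\frac{z^2}{t_i^2}\right),\qquad t_i>0.$$
The product is infinite, because $\psi_k$ is square integrable and so is not a polynomial. Expanding it proves (ii).
\end{proof}

For an entire function $f$ on $\mathbb C^n$ and $\theta\in\partial K$, we write $f_\theta(z)=f(z\theta)$. The following observation, from \cite{BK}, is the only place where polarity enters the proofs of Theorems \ref{mainthm} and \ref{compthm}.

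\begin{lemma}\label{lines}
If $f\in PW(\tau K^\circ)$, then $f_\theta\in\mathcal E_\tau$ for $\sigma_K$-almost every $\theta$, and
\begin{equation}\label{lineid}
\int_{\mathbb R^n}|f|^2\,dx=\frac12\int_{\partial K}\|f_\theta\|^2\,d\sigma_K,\qquad
\int_K|f|^2\,dx=\frac12\int_{\partial K}I(f_\theta)\,d\sigma_K.
\end{equation}
\end{lemma}

\begin{proof}
By the inversion formula,
$$f_\theta(z)=(2\pi)^{-n/2}\int_{\tau K^\circ}\hat f(\xi)\,e^{iz\theta\cdot\xi}\,d\xi.$$
Since $|\theta\cdot\xi|\le\tau$ on the domain of integration, $f_\theta$ has exponential type at most $\tau$. The identities \eqref{lineid} follow from \eqref{polar} and the evenness of $\sigma_K$. The first of them shows that $\|f_\theta\|$ is finite for almost every $\theta$.
\end{proof}

In the opposite direction, functions of one variable can be lifted to the ball (compare \cite{HV}).

\begin{lemma}\label{lift}
Let $Y$ be a homogeneous polynomial of degree $k$ on $\mathbb R^n$, and let $g\in\mathcal E_{\tau,k}$ satisfy $g(-z)=(-1)^kg(z)$. Then $G(x)=Y(x/|x|)\,g(|x|)$ belongs to $PW(\tau B)$.
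\end{lemma}

\begin{proof}
Clearly $G\in L^2(\mathbb R^n)$. We can write $g(z)=z^k\phi(z^2)$, where $\phi$ is entire and $|\phi(z^2)|\le Ce^{\tau|\Im z|}$. Thus $G$ extends to the entire function $Y(\zeta)\phi(\zeta\cdot\zeta)$. If $\zeta=u+iv$ with $u,v\in\mathbb R^n$, and $z^2=\zeta\cdot\zeta$, then
$$2(\Im z)^2=|z^2|-\Re z^2\le\big(|u|^2+|v|^2\big)-\big(|u|^2-|v|^2\big)=2|v|^2.$$
Hence \eqref{pwn} holds, and $\hat G$ is supported in $\tau B$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

We fix $\tau$ and write $\mu_k$ for $\mu_k(\tau)$. For $f\in PW(\tau K^\circ)$, let $f=\sum_{m\ge0}p_m$ be the expansion of $f$ in homogeneous polynomials, so that
$$f_\theta(z)=\sum_{m\ge0}p_m(\theta)z^m.$$

We begin with part (i). The polynomials of degree less than $k$ form a space of dimension $\binom{n+k-1}{n}$, which is less than $j$. Therefore the span of the first $j$ eigenfunctions contains a function $f\ne0$ with $p_m=0$ for all $m<k$. Then $f_\theta\in\mathcal E_{\tau,k}$ for almost every $\theta$, and Lemma \ref{lines} gives
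$$\lambda_j(K,\tau)\int_{\mathbb R^n}|f|^2\le\int_K|f|^2=\frac12\int_{\partial K}I(f_\theta)\,d\sigma_K\le\mu_k\int_{\mathbb R^n}|f|^2.$$
This proves the inequality.

Suppose that equality holds. Then $I(f_\theta)=\mu_k\|f_\theta\|^2$ for almost every $\theta$, and so $f_\theta=p_k(\theta)\psi_k$ by Lemma \ref{onedim}. In particular $p_k$ is not the zero polynomial. Comparing coefficients with \eqref{psi}, and using homogeneity and continuity, we obtain
\begin{equation}\label{rigid}
p_{k+2m}(x)=(-1)^m\alpha_{k,m}\,p_k(x)\,\|x\|_K^{2m}
\end{equation}
for all $x\in\mathbb R^n$ and all $m\ge0$.

Since $\alpha_{k,1}\ne0$, the case $m=1$ shows that, off the zero set of $p_k$, we have $\|x\|_K^2=P_1(x)/P_2(x)$ for some coprime polynomials $P_1$ and $P_2$. Since $\alpha_{k,m}\ne0$, equation \eqref{rigid} then shows that $P_2^m$ divides $p_kP_1^m$, and hence divides $p_k$. This holds for every $m$, so $P_2$ is constant. By continuity $\|x\|_K^2$ is a polynomial on $\mathbb R^n$. It is homogeneous of degree two, and therefore $K$ is an ellipsoid.

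To prove part (ii), let $\mathcal H_\ell$ be the space of harmonic homogeneous polynomials of degree $\ell$. By Lemmas \ref{onedim} and \ref{lift},
$$V_\ell=\{Y(x/|x|)\,\psi_\ell(|x|):\ Y\in\mathcal H_\ell\}$$
is a subspace of $PW(\tau B)$, and every $G\in V_\ell$ satisfies $\int_B|G|^2=\mu_\ell\int_{\mathbb R^n}|G|^2$. The spaces $V_\ell$ are mutually orthogonal both in $L^2(B)$ and in $L^2(\mathbb R^n)$. Since $\mu_\ell$ decreases with $\ell$, the min-max principle gives
$$\lambda_j(B,\tau)\ge\mu_k\qquad\text{for }j\le\sum_{\ell\le k}\dim\mathcal H_\ell.$$
For $k=0,1,2$, the sum on the right equals $1$, $n+1$ and $n(n+3)/2$, while $\binom{n+k-1}{n}$ equals $0$, $1$ and $n+1$. Part (i), applied to $B$, now gives the stated values of $\lambda_j(B,\tau)$. Part (i), applied to $K$, gives the inequality and shows that equality forces $K$ to be an ellipsoid.

Conversely, let $A$ be an invertible linear map. Then $(AK)^\circ=A^{-T}K^\circ$, and $f\mapsto f\circ A$ takes $PW(\tau(AK)^\circ)$ onto $PW(\tau K^\circ)$. Hence $\lambda_j(AK,\tau)=\lambda_j(K,\tau)$, and equality holds for all ellipsoids.

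In the proof of part (iii), implied constants depend only on $n$ and $\tau$. Put $\delta=\mu_0-\lambda_1(K,\tau)$. Let $f$ be a first eigenfunction, normalized so that $\langle\|f_\theta\|^2\rangle_K=1$, and write
$$f_\theta=\gamma(\theta)\psi_0+r_\theta,\qquad r_\theta\perp\psi_0\ \text{ in }\mathcal E_\tau.$$
By Lemmas \ref{space} and \ref{onedim}, the second eigenvalue $\mu'$ of $I$ on $\mathcal E_\tau$ is less than $\mu_0$, and
$$I(f_\theta)\le\mu_0\|f_\theta\|^2-(\mu_0-\mu')\|r_\theta\|^2.$$
Averaging and using \eqref{lineid}, we find that $\langle\|r_\theta\|^2\rangle_K=O(\delta)$. Consequently $\|\psi_0\|^2\langle|\gamma|^2\rangle_K=1+O(\delta)$.

Taylor coefficients are bounded functionals on $\mathcal E_\tau$, so
$$f(0)=\gamma(\theta)+O(\|r_\theta\|),\qquad p_2(\theta)=-\alpha_{0,1}\gamma(\theta)+O(\|r_\theta\|).$$
It follows that
$$|f(0)|=\|\psi_0\|^{-1}+O(\delta^{1/2}),\qquad\big\langle|p_2+\alpha_{0,1}f(0)|^2\big\rangle_K=O(\delta).$$
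If $\delta$ is below a threshold depending only on $n$ and $\tau$, we take $Q=-\Re\big(p_2/(\alpha_{0,1}f(0))\big)$ and obtain $\langle(1-Q)^2\rangle_K=O(\delta)$. If $\delta$ is above the threshold, the same conclusion holds with $Q=0$. This completes the proof of Theorem \ref{mainthm}.

\bigskip

The first eigenvalue controls functions which are not band-limited, by the geometric argument of Landau and Pollak \cite{LP}.

\begin{corollary}\label{tradeoff}
Let $K$ be a body, let $\tau>0$, and let $\|f\|_{L^2}=1$. Put $\alpha=\|f\|_{L^2(K)}$ and $\beta=\|\hat f\|_{L^2(\tau K^\circ)}$. Then
\begin{equation}\label{angle}
\arccos\alpha+\arccos\beta\ge\arccos\sqrt{\lambda_1(B,\tau)}.
\end{equation}
Equality holds for some $f$ if and only if $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $L^2(K)$ and $PW(\tau K^\circ)$, so that $\|\Pi_1\Pi_2\|^2=\lambda_1(K,\tau)$. We measure angles with the real part of the inner product, and we may assume that $\alpha\beta\ne0$.

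The angles which $f$ makes with $\Pi_1f$ and $\Pi_2f$ are $\arccos\alpha$ and $\arccos\beta$. The angle between $\Pi_1f$ and $\Pi_2f$ is at least $\arccos\sqrt{\lambda_1(K,\tau)}$. By the triangle inequality for angles, this number is a lower bound for the left side of \eqref{angle}. It is attained when $f$ is a first eigenfunction. Both assertions now follow from Theorem \ref{mainthm}(ii).
\end{proof}

\section{Small bandwidths and the proof of Theorem \ref{sharpthm}}\label{sec:small}

For a body $K$, define $M_K=\int_Kxx^T\,dx$. On the space of real symmetric matrices, with the trace inner product, define a self-adjoint operator $G_K$ by
$$\langle G_KA,A\rangle=\int_K(x\cdot Ax)^2\,dx-\frac1{|K|}\left(\int_Kx\cdot Ax\,dx\right)^2.$$
This operator is positive definite, because a nonzero quadratic form is not constant on $K$. Hence the eigenvalues of $G_KG_{K^\circ}$ are positive, and we denote the least of them by $\kappa(K)$. We recall that $J=1+n+n(n+1)/2$.

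\begin{lemma}\label{asymp}
As $\tau\to0$, the following hold.
\begin{enumerate}[(i)]
\item $(2\pi)^n\tau^{-n}\lambda_1(K,\tau)\to|K||K^\circ|$.
\item For $2\le j\le n+1$, the numbers $(2\pi)^n\tau^{-n-2}\lambda_j(K,\tau)$ tend to the eigenvalues of $M_KM_{K^\circ}$.
\item $4(2\pi)^n\tau^{-n-4}\lambda_J(K,\tau)\to\kappa(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_\tau:L^2(K^\circ)\to L^2(K)$ be the operator with kernel $e^{i\tau x\cdot y}$, and let $s_j$ denote the $j$th singular value. The inversion formula and a dilation give
$$\lambda_j(K,\tau)=(\tau/2\pi)^ns_j(A_\tau)^2.$$
On odd functions $A_\tau$ acts as $iS_\tau$, where $S_\tau$ has kernel $\sin(\tau x\cdot y)$. On even functions it acts as the operator $C_\tau$ with kernel $\cos(\tau x\cdot y)$. Let $R_m$ be the operator with kernel $(x\cdot y)^m$. All error terms below are in operator norm.

We have $S_\tau=\tau R_1+O(\tau^3)$. The operator $R_1$ has rank $n$, and the squares of its nonzero singular values are the eigenvalues of $M_KM_{K^\circ}$. So $S_\tau$ has $n$ singular values of exact order $\tau$, and the others are $O(\tau^3)$.

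Next, $C_\tau=R_0-\frac12\tau^2R_2+O(\tau^4)$. Split each of the two spaces of even functions into the constants and the functions of mean zero. Then
$$C_\tau=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&0\\ca^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&d-ca^{-1}b\end{pmatrix}\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}.$$
Here $a=(|K||K^\circ|)^{1/2}+O(\tau^2)$, the blocks $b$ and $c$ are $O(\tau^2)$, and $d=-\frac12\tau^2R+O(\tau^4)$, where $R$ is the compression of $R_2$ to functions of mean zero. The two triangular factors differ from the identity by $O(\tau^2)$. Therefore
$$s_1(C_\tau)=(|K||K^\circ|)^{1/2}+O(\tau^2),\qquad s_{i+1}(C_\tau)=\tfrac12\tau^2s_i(R)+O(\tau^4).$$

Since $(x\cdot y)^2=\langle xx^T,yy^T\rangle$, the operator $R$ has rank $n(n+1)/2$, and the squares of its nonzero singular values are the eigenvalues of $G_KG_{K^\circ}$. Altogether, $A_\tau$ has one singular value of order $1$, then $n$ of order $\tau$, then $n(n+1)/2$ of order $\tau^2$, and the rest are $O(\tau^3)$. The three assertions follow.
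\end{proof}

\bigskip
{\it Remark.} Theorem \ref{mainthm}(ii) and Lemma \ref{asymp} give $|K||K^\circ|\le|B|^2$. They also show that every eigenvalue of $M_KM_{K^\circ}$ is at most $|B|^2/(n+2)^2$. Taking the trace yields Ball's inequality
$$\int_K\int_{K^\circ}(x\cdot y)^2\,dy\,dx\le\int_B\int_B(x\cdot y)^2\,dy\,dx.$$
These are the limiting cases mentioned in the introduction.
\bigskip

By Lemma \ref{asymp}(iii), Theorem \ref{sharpthm} will follow once we find a body with $\kappa(K)>\kappa(B)$. Define
$$v(K)=\int_K|x|^4\,dx-\frac1{|K|}\left(\int_K|x|^2\,dx\right)^2.$$

\begin{lemma}\label{kappa}
If $K$ is invariant under permutations and sign changes of the coordinates, and is close enough to $B$ in the Hausdorff metric, then
$$\kappa(K)=n^{-2}\,v(K)\,v(K^\circ).$$
\end{lemma}

\begin{proof}
The polar body has the same symmetries as $K$, so $G_K$ and $G_{K^\circ}$ commute with conjugation by signed permutation matrices. The only symmetric matrices fixed by all these conjugations are the multiples of the identity. Hence the identity matrix is an eigenvector of $G_K$ with eigenvalue $v(K)/n$, and the trace-free matrices form an invariant subspace. The same is true for $K^\circ$.

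For $K=B$, the eigenvalue on the identity matrix is
$$\frac{4|B|}{(n+2)^2(n+4)},$$
while on trace-free matrices $G_B$ is multiplication by
$$\frac{2|B|}{(n+2)(n+4)}.$$
The first number is smaller than the second. Since $G_K$ and $G_{K^\circ}$ depend continuously on $K$, the identity matrix continues to give the least eigenvalue of $G_KG_{K^\circ}$ for $K$ near $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
In this proof, brackets denote averages over $S^{n-1}$, and $\nabla$ is the gradient on the sphere. Let $Y$ be the restriction to $S^{n-1}$ of a multiple of the harmonic polynomial
$$\sum_{i=1}^nx_i^4-\frac3{n+2}|x|^4,$$
normalized so that $\langle Y^2\rangle=1$. Then $\langle Y\rangle=0$ and $\langle|\nabla Y|^2\rangle=4(n+2)$. For small $\epsilon$, the function $h=1+\epsilon Y$ is the support function of a body $K$ to which Lemma \ref{kappa} applies.

The radial function of $K^\circ$ is $1/h$. The radial function of $K$ is
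$$\rho_K(u)=\min_{w\perp u}\ (1+|w|^2)^{1/2}\,h\!\left(\frac{u+w}{|u+w|}\right).$$
Comparison with $w=0$ shows that the minimum is attained where $|w|=O(\epsilon)$. In that region the expression being minimized equals
$$1+\epsilon Y(u)+\epsilon\nabla Y(u)\cdot w+\tfrac12|w|^2+O(\epsilon^3).$$
Thus $\rho_K=1+\epsilon Y-\frac12\epsilon^2|\nabla Y|^2+O(\epsilon^3)$, uniformly on the sphere. Taking logarithms, we have
\begin{equation}\label{logs}
\begin{aligned}
\log\rho_K&=\epsilon Y-\tfrac12\epsilon^2\big(Y^2+|\nabla Y|^2\big)+O(\epsilon^3),\\
\log\rho_{K^\circ}&=-\epsilon Y+\tfrac12\epsilon^2Y^2+O(\epsilon^3).
\end{aligned}
\end{equation}

Now let $L$ be a body whose radial function satisfies $\log\rho=\pm\epsilon Y+\epsilon^2Z+O(\epsilon^3)$, and put $z_L=\langle Z\rangle$. For each fixed $m$,
$$\langle\rho^m\rangle=1+\epsilon^2\big(mz_L+\tfrac12m^2\big)+O(\epsilon^3).$$
In polar coordinates,
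$$\frac{v(L)}{|S^{n-1}|}=\frac{\langle\rho^{n+4}\rangle}{n+4}-\frac n{(n+2)^2}\,\frac{\langle\rho^{n+2}\rangle^2}{\langle\rho^n\rangle}.$$
Set $\omega=(n+4)z_L+\frac12n^2+4n+4$. Up to $O(\epsilon^3)$, the quotient $\langle\rho^{n+2}\rangle^2/\langle\rho^n\rangle$ equals $1+\omega\epsilon^2$, and $\langle\rho^{n+4}\rangle$ equals $1+(\omega+4)\epsilon^2$. Since
$$\frac1{n+4}-\frac n{(n+2)^2}=\frac4{(n+4)(n+2)^2},$$
we conclude that
$$\frac{v(L)}{v(B)}=1+\epsilon^2\big(\omega+(n+2)^2\big)+O(\epsilon^3).$$

By \eqref{logs}, $z_K+z_{K^\circ}=-\frac12\langle|\nabla Y|^2\rangle=-2(n+2)$. The coefficient of $\epsilon^2$ in $v(K)v(K^\circ)/v(B)^2$ is therefore
$$-2(n+2)(n+4)+(n^2+8n+8)+2(n+2)^2=n(n+4).$$
Lemma \ref{kappa} now gives
$$\frac{\kappa(K)}{\kappa(B)}=1+n(n+4)\epsilon^2+O(\epsilon^3),$$
which exceeds $1$ for small $\epsilon\ne0$. Fixing such an $\epsilon$ and applying Lemma \ref{asymp}(iii) to $K$ and to $B$ finishes the proof.
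\end{proof}

\section{Weighted inequalities and anisotropic dispersive equations}\label{sec:weights}

\begin{proof}[Proof of Theorem \ref{compthm}]
Write $f=f^e+f^o$ for the decomposition of $f\in L^2(\mathbb R^n)$ into even and odd parts. For $x\in\mathbb R^n$ and $\theta\in\partial K$, define
\begin{equation}\label{defW}
Wf(x,\theta)=|S^{n-1}|^{-1/2}\left(f^e(|x|\theta)+\sqrt n\,\frac{x_1}{|x|}\,f^o(|x|\theta)\right).
\end{equation}
By \eqref{polar}, this defines $Wf$ almost everywhere. The functions $1$ and $\sqrt n\,x_1$ are orthonormal for the normalized measure on $S^{n-1}$. Using \eqref{polar} again, we get
$$\|Wf\|_{L^2}^2=\|f^e\|_{L^2}^2+\|f^o\|_{L^2}^2=\|f\|_{L^2}^2.$$
So $W$ is an isometry. Part (i) holds because the point $|x|\theta$ has $K$-norm $|x|$.

For $R>0$, let $\Pi$ be the projection onto $PW(RK^\circ)$. Let $\Pi'$ be the projection in $L^2(\mathbb R^n\times\partial K)$ which restricts the Fourier transform to $RB$. If $g\in PW(RK^\circ)$, then $g_\theta\in\mathcal E_R$ for almost every $\theta$, by Lemma \ref{lines}. We apply Lemma \ref{lift} with $k=0$ to the even part of $g_\theta$, and with $k=1$ to its odd part. This shows that $Wg(\cdot,\theta)\in PW(RB)$ for almost every $\theta$. In other words, $\Pi'W\Pi=W\Pi$. Therefore, for every $f\in L^2(\mathbb R^n)$,
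$$\|\Pi f\|_{L^2}^2=\langle Wf,W\Pi f\rangle=\langle\Pi'Wf,W\Pi f\rangle\le\|\Pi'Wf\|_{L^2}\|\Pi f\|_{L^2}.$$
It follows that
\begin{equation}\label{balls}
\int_{RK^\circ}|\hat f|^2\,d\xi\le\int_{RB}|\widehat{Wf}|^2\,d\xi.
\end{equation}
Since $W$ is an isometry, the reverse inequality holds for the complements of $RK^\circ$ and $RB$. Part (ii) follows by integrating over the level sets of $b$.
\end{proof}

The roles of space and frequency can be exchanged. Let $W'$ be the isometry associated with $K^\circ$, and define $Uf$ by $\widehat{Uf}=W'\hat f$. All the weights involved are even, so Theorem \ref{compthm} gives
\begin{equation}\label{U1}
U\,m(\|D\|_{K^\circ})=m(|D|)\,U
\end{equation}
for bounded Borel functions $m$, and
\begin{equation}\label{U2}
\int a(\|x\|_K)|f|^2\,dx\le\int a(|x|)\,|Uf|^2\,dx
\end{equation}
for nonincreasing $a\ge0$.

\begin{corollary}\label{transfer}
Let $a,b:[0,\infty)\to[0,\infty]$ be Borel functions, and suppose that either $a$ is nonincreasing or $b$ is nondecreasing. If
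\begin{equation}\label{euclid}
\int a(|x|)|f|^2\,dx\le\int b(|\xi|)|\hat f|^2\,d\xi
\end{equation}
for all $f\in L^2(\mathbb R^n)$, then for every body $K$ and all $f\in L^2(\mathbb R^n)$,
$$\int a(\|x\|_K)|f|^2\,dx\le\int b(\|\xi\|_{K^\circ})|\hat f|^2\,d\xi.$$
\end{corollary}

\begin{proof}
Inequality \eqref{euclid} extends to functions with values in a separable Hilbert space, by expansion in an orthonormal basis.

Suppose that $b$ is nondecreasing. Theorem \ref{compthm}(i) and monotone convergence show that $\int a(\|x\|_K)|f|^2=\int a(|x|)|Wf|^2$. We apply \eqref{euclid} to $Wf$, and then use Theorem \ref{compthm}(ii). If instead $a$ is nonincreasing, we use \eqref{U2}, apply \eqref{euclid} to $Uf$, and finish with \eqref{U1}.
\end{proof}

For example, Herbst \cite{He} proved that for $0<s<n/2$ the following inequality holds when $K=B$, and that its constant is then sharp:
$$\int\frac{|f(x)|^2}{\|x\|_K^{2s}}\,dx\le\frac{\Gamma\!\left(\frac{n-2s}4\right)^2}{4^{s}\,\Gamma\!\left(\frac{n+2s}4\right)^2}\int\|\xi\|_{K^\circ}^{2s}\,|\hat f(\xi)|^2\,d\xi.$$
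By Corollary \ref{transfer}, it holds for every body $K$.

We turn finally to the equation
\begin{equation}\label{eqn}
iu_t=\phi(\|D\|_{K^\circ})u,\qquad u(\cdot,0)=f\in L^2(\mathbb R^n),
\end{equation}
where $\phi$ is a real Borel function. Under smoothness assumptions on the symbol, Ruzhansky and Sugimoto \cite{RS} obtained smoothing estimates for such equations by means of canonical transformations. The comparison below needs no smoothness or curvature of $\partial K$, and it preserves constants.

\begin{corollary}\label{smoothing}
Let $K$ be a body, and let $u$ solve \eqref{eqn}.
\begin{enumerate}[(i)]
\item The function $w=Uu$ solves the radially symmetric equation $iw_t=\phi(|D|)w$, and $\|w(t)\|_{L^2}=\|f\|_{L^2}$. For every $t\in\mathbb R$ and every $R>0$,
$$\int_{RK}|u(x,t)|^2\,dx\le\int_{RB}|w(x,t)|^2\,dx.$$
\item If $n\ge3$ and $\phi(r)=r^2$, then
\begin{equation}\label{simon}
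\int_{\mathbb R}\int_{\mathbb R^n}\frac{|u(x,t)|^2}{\|x\|_K^2}\,dx\,dt\le\frac\pi{n-2}\,\|f\|_{L^2}^2.
\end{equation}
No smaller constant is valid for all $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
For part (i), use \eqref{U1} with $m=e^{-it\phi}$, and \eqref{U2} with $a$ the indicator function of $[0,R]$.

Simon \cite{Si} proved \eqref{simon} for $K=B$ and showed that the constant is sharp in that case. We apply his estimate to the components of $w$ in an orthonormal basis and sum. Part (ii) then follows from \eqref{U2} with $a(r)=r^{-2}$, integrated over $t$.
\end{proof}

\end{document}
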